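\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\mathcal C}
\newcommand{\HM}{\mathcal M}
\newcommand{\HL}{\mathcal L}
\newcommand{\Bd}{\mathbb B_d}
\newcommand{\Bb}{\mathbb B_2}
\newcommand{\dB}{\partial\mathbb B_d}
\newcommand{\cB}{\overline{\mathbb B_d}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

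\begin{document}

\title[Outer functions in the Drury-Arveson space]{Outer functions and pseudo-cyclicity in the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[f]$ be the invariant subspace of the Drury-Arveson space $H^2_d$ generated by $f$, and let $\HC_n$ be the class of nonzero multipliers with $[f^n]=[f^{n+1}]$. Aleman, Perfekt, Richter, Sundberg and Sunkes proposed these classes as substitutes for the outer functions. As a weakened Brown-Shields conjecture they asked whether the classes stabilize, and they asked whether a multiplier with outer slices belongs to one of them.

We show that both answers are negative for every $d\ge2$. Each inclusion $\HC_n\subseteq\HC_{n+1}$ is strict, and there is a multiplier that is outer on every analytic disc but lies in no $\HC_n$. The examples are continuous on the closed ball.

Under a Lipschitz condition of any positive order we prove instead a theorem of Beurling type. Call $f$ outer if Jensen's inequality is an equality for $f$ and every Jensen measure of the origin. A Lipschitz multiplier lies in some $\HC_n$ if and only if it is outer. In that case $n$ can be bounded in terms of $d$ and the Lipschitz order, and $[f^n]$ depends only on the zero set of $f$. Such a multiplier is cyclic if and only if it is outer and the Lipschitz multipliers vanishing on its zero set are dense. These statements follow from a divisibility theorem that holds in all radially weighted Besov spaces with the complete Pick property.
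\end{abstract}

\maketitle

\section{Introduction}

In one variable, the invariant subspace generated by a function is governed by its inner factor and its boundary zeros. In the Hardy space only the inner factor matters \cite{Beurling}. In spaces of smooth functions both matter, and Korenblum \cite{Korenblum} showed that the subspace generated by a high power of an outer function is determined by its zero set. In the Dirichlet space $D$, Richter and Sundberg \cite{RS} proved that $[f]=[f^2]$ for every outer multiplier $f$. Brown and Shields \cite{BS} conjectured that an outer function is cyclic in $D$ when its boundary zeros have capacity zero. This was recently disproved by Chen, Fang and Guo \cite{CFG}, and Malman \cite{Malman} found a set of capacity zero on which no cyclic H\"older continuous function can vanish.

In several variables there is no inner-outer factorization. Hedenmalm \cite{HedBidisc,HedBall} studied what can replace it in the bidisc and ball algebras. For the Drury-Arveson space $H^2_d$, Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS} suggested that the equality $[f^n]=[f^{n+1}]$ should play the role of the absence of an inner factor. They proved it for polynomials without zeros in the ball. They also showed that for zero-free functions analytic across the sphere, cyclicity depends only on the boundary zero set. After work of Kosi\'nski and Vavitsas \cite{KV}, Vavitsas and Zarvalis \cite{VZ}, and Torkinejad Ziarati \cite{TZ}, the cyclic polynomials were determined by Sampat \cite{Sampat}. For more general functions there are criteria involving $\log f$ \cite{APRSS2,DR} and a necessary capacity condition \cite{CH}.

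Functions that are analytic across the sphere cannot have singular inner factors, so the results about them do not reveal what an inner factor should be. Two questions in \cite{APRSS} address this point. Question 7.2, a weakened form of the Brown-Shields conjecture, asks whether $[f^n]=[f^{n+1}]$ for some $n$ implies the same equality for an exponent that depends only on $d$. Question 7.3 asks whether the equality holds for some $n$ when every slice of $f$ is outer.

We answer both questions in the negative, and we find a setting in which the theory behind them is correct. For multipliers that satisfy a Lipschitz condition, the inner factor is measured by the defects in Jensen's inequality. These defects and the zero set determine the invariant subspace up to a bounded loss in the exponent. For multipliers that are only continuous on the closed ball this fails. The subspaces $[f^t]$, $t>0$, can decrease strictly up to any prescribed value of $t$ and be constant from then on, although all the defects vanish.

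Section \ref{sec:prelim} contains background on Besov spaces and Jensen measures. The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. Section \ref{sec:besov} contains the part of the divisibility theorem that is valid in every radially weighted Besov space, and Section \ref{sec:pick} completes the positive results. The counterexamples are constructed in Section \ref{sec:DA}, and Section \ref{sec:questions} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{APRSS}. Thus $\Bd$ is the unit ball of $\C^d$, $\D=\mathbb B_1$, $V$ is normalized volume measure on $\Bd$, and $R=\sum_j z_j\,\partial/\partial z_j$. Let $d\om=d\mu(r)\,d\sigma(w)$ be a finite radial measure on $\cB$ with $\mu((r,1])>0$ for all $r<1$. For $N\in\N_0$ the radially weighted Besov space is
$$B^N_\om=\{h\in\operatorname{Hol}(\Bd): R^Nh\in L^2(\om)\},$$
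where a point mass of $\mu$ at $1$ contributes a Hardy space norm. The space $H^2_d$ has the reproducing kernel $(1-\la z,w\ra)^{-1}$. Up to equivalence of norms it is a space $B^N_\om$ with $N=\lfloor d/2\rfloor$. In particular $H^2_2=B^1_V$.

Let $\HH=B^N_\om$. The polynomials are dense in $\HH$, and the dilations $h(rz)$ of $h\in\HH$ converge to $h$ in norm. Analytic functions with bounded derivatives up to order $N$ are multipliers. For $f\in\Mult(\HH)$ the invariant subspace $[f]$ is the closure of the polynomial multiples of $f$, and $f$ is cyclic if $[f]=\HH$. The classes of pseudo-cyclic multipliers are
$$\HC_n(\HH)=\{f\in\Mult(\HH): f\neq0,\ [f^n]=[f^{n+1}]\},\qquad n\in\N_0 .$$
They increase with $n$, and their members have no zeros in $\Bd$ \cite[Lemma 2.2]{APRSS}.

By \cite[Lemmas 5.1 and 5.2]{APRSS}, if $j\geq1$ and $f\in\Mult(B^j_\om)$, then $f\in\Mult(B^{j-1}_\om)$ and $Rf$ multiplies $B^j_\om$ into $B^{j-1}_\om$. Let $f\in\Mult(\HH)$. Induction with the identity $(R^{i+1}f)h=R((R^if)h)-(R^if)Rh$ shows that $R^if$ multiplies $B^j_\om$ into $B^{j-i}_\om$ for $i\le j\le N$. Hence
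\begin{equation}\label{eq:products}
(R^{i_1}f)\cdots(R^{i_l}f)\,R^{i_0}h\in B^0_\om\qquad(h\in\HH,\ i_0+\dots+i_l\le N).
\end{equation}

We call $\HH$ a complete Pick space if, in some equivalent norm, its reproducing kernel $k$ is a normalized complete Pick kernel. Examples are $H^2_d$ and $D$. In that norm $\|k_w\|_{\Mult(\HH)}\le2\|k_w\|^2$ and
\begin{equation}\label{eq:majorant}
|h(w)|^2\le 2\re\la h,k_wh\ra-\|h\|^2,\qquad h\in\HH,\ w\in\Bd;
\end{equation}
see \cite[Lemmas 6.1 and 6.3]{APRSS}. The right-hand side of \eqref{eq:majorant} is pluriharmonic in $w$.

If $f$ is continuous on $\cB$, then $Z(f)$ denotes its zero set in $\cB$. For $0<\alpha\le1$, let $\HL_\alpha$ be the algebra of those $f\in\Mult(\HH)$ for which $|f(z)-f(w)|\le C|z-w|^\alpha$ with some constant $C$. For a closed set $E\subseteq\cB$, let $I_\alpha(E)$ be the ideal of functions in $\HL_\alpha$ that vanish on $E$.

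A \emph{Jensen measure} for $a\in\Bd$ is a probability measure $\nu$ on $\cB$ such that $\log|q(a)|\le\int\log|q|\,d\nu$ for all polynomials $q$. These measures form a weak$^*$ compact set $J_a$. The inequality extends to the ball algebra. Applied to $e^{\pm h}$, it gives $\int\re h\,d\nu=\re h(a)$ for $h$ in the ball algebra. If $f$ is in the ball algebra and $f(a)\ne0$, its \emph{defect} with respect to $\nu\in J_a$ is
$$\Delta_\nu(f)=\int\log|f|\,d\nu-\log|f(a)|\in[0,\infty).$$
Clearly $\Delta_\nu(fg)=\Delta_\nu(f)+\Delta_\nu(g)$. We say that $f$ is \emph{outer} if $f(0)\neq0$ and $\Delta_\nu(f)=0$ for all $\nu\in J_0$. For $d=1$ this is the usual notion.

If $\Phi:\D\to\Bd$ is analytic, then the distribution $\nu$ of its boundary values belongs to $J_{\Phi(0)}$. For this measure $\Delta_\nu(f)=-\log|I(0)|$, where $I$ is the inner factor of $f\circ\Phi$. A related substitute for the inner factor is Rashkovskii's residual function of $\log|f|$; see \cite{Rash}.

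\begin{lemma}\label{lem:Edwards}
Let $\psi_1\le\psi_2\le\cdots$ be continuous real functions on $\cB$, and suppose that $\int\lim_j\psi_j\,d\nu>A$ for every $\nu\in J_a$. Then there are $j,n\in\N$ and a polynomial $q$ such that $w=n^{-1}\log|q|$ satisfies $w\le\psi_j$ on $\cB$ and $w(a)>A$.
\end{lemma}

\begin{proof}
The sets $\{\nu\in J_a:\int\psi_j\,d\nu\le A\}$ are compact and decreasing, and their intersection is empty. So one of them is empty. Now apply Edwards' duality theorem \cite{Edwards}, \cite{Gamelin}. It states that for continuous $\psi$, the minimum of $\int\psi\,d\nu$ over $J_a$ is the supremum of $w(a)$ over the functions $w=n^{-1}\log|q|$ with $w\le\psi$.
\end{proof}

\section{Statements of the main results}\label{sec:main}

Throughout, $\HH=B^N_\om$, $0<\alpha\le1$, and
\begin{equation}\label{eq:constants}
\kappa=6d+3,\qquad K=\lceil (d+N)\kappa/\alpha\rceil,\qquad L=N+4K .
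\end{equation}
We have not tried to make $L$ small. For $H^2_d$ it is $O(d^2/\alpha)$.

\begin{theorem}\label{thm:div}
Let $f,g\in\HL_\alpha$ with $Z(f)\subseteq Z(g)$, and let $a\in\Bd$ with $g(a)\ne0$. Consider the following statements.
\begin{enumerate}
\item[(i)] $\Delta_\nu(f)\le\Delta_\nu(g)$ for every $\nu\in J_a$.
\item[(ii)] $g^{k+L}\in[f^k]$ for every $k\in\N$.
\end{enumerate}
Then (i) implies (ii). If $\HH$ is a complete Pick space, then (i) and (ii) are equivalent.
\end{theorem}

Condition (i) replaces the statement that the inner factor of $f$ divides that of $g$. Zeros inside the ball are allowed. A conclusion of the form (ii), whose shift in the exponent recalls the Brian\c con-Skoda theorem \cite{BrSk}, was obtained in \cite[Theorem 3.1]{APRSS} from the pointwise bound $|g|\le C|f|$. Here $f$ may vanish much faster than every power of $g$.

\begin{theorem}\label{thm:outer}
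Let $\HH$ be a complete Pick space and $0\neq f\in\HL_\alpha$. The following are equivalent.
\begin{enumerate}
\item[(a)] $f\in\HC_n(\HH)$ for some $n$.
\item[(b)] $f\in\HC_{L+1}(\HH)$.
\item[(c)] $f$ is outer.
\end{enumerate}
If these conditions hold and $n\ge L+1$, then $[f^n]$ is the closure in $\HH$ of the ideal $I_\alpha(Z(f))^{L+1}$.
\end{theorem}

\begin{corollary}\label{cor:cyclic}
Let $\HH$ be a complete Pick space. A function $f\in\HL_\alpha$ is cyclic if and only if it is outer and $I_\alpha(Z(f))$ is dense in $\HH$. In particular, if $f,g\in\HL_\alpha$, $Z(f)\subseteq Z(g)$, and $g$ is cyclic, then $f$ is cyclic if and only if it is outer.
\end{corollary}

The corresponding statement in \cite[Theorem 3.6]{APRSS} requires $f$ to be analytic across the sphere, because its proof uses the {\L}ojasiewicz inequality. The density condition in the corollary depends only on the set $Z(f)$. By \cite{Malman}, it cannot be replaced by the vanishing of a capacity even when $\HH=D$.

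The next theorem shows that the Lipschitz condition in Theorem \ref{thm:outer} cannot be weakened to continuity.

\begin{theorem}\label{thm:counter}
Let $d\ge2$ and $0<\tau\le\infty$. There is a zero-free analytic function $f$ on $\Bd$ whose powers $f^t$, $t>0$, are contractive multipliers of $H^2_d$, are continuous on $\cB$, and have the following properties.
\begin{enumerate}
\item[(a)] $[f^t]\subsetneq[f^s]$ for all real numbers $0\le s<t\le\tau$.
\item[(b)] If $\tau<\infty$, then $[f^t]=[f^\tau]$ for all $t\ge\tau$.
\item[(c)] $\Delta_\nu(f)=0$ for all $a\in\Bd$ and $\nu\in J_a$. In particular $f$ is outer, and $f\circ\Phi$ is outer for every analytic map $\Phi:\D\to\Bd$.
\item[(d)] $Z(f)$ has Hausdorff dimension zero, and $f$ extends analytically across $\dB\setminus Z(f)$.
\end{enumerate}
\end{theorem}

The choices $\tau=n+1$ and $\tau=\infty$ answer Questions 7.2 and 7.3 of \cite{APRSS}.

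\begin{corollary}
If $d\ge2$, then $\HC_n(H^2_d)\ne\HC_{n+1}(H^2_d)$ for every $n\in\N_0$. Moreover, there is a multiplier of $H^2_d$ that is outer on every analytic disc and belongs to no class $\HC_n(H^2_d)$.
\end{corollary}

\section{Some examples}\label{sec:ex}

Outer functions can often be recognized from a lower bound. Let $f$ be in the ball algebra, and suppose that $\log(1/|f|)\le\Psi(v)$ on $\Bd$, where $v\ge0$ is pluriharmonic, $\Psi$ is increasing, and $\Psi(t)=o(t)$ as $t\to\infty$. If $\nu\in J_0$, then $\int v(rz)\,d\nu(z)=v(0)$ for $r<1$. So the functions $\log|f(rz)|$ are uniformly integrable with respect to $\nu$. Each has integral $\log|f(0)|$, and therefore $f$ is outer.

\begin{example}
Let $\HH=H^2_d$, and let $p$ be a polynomial with $\re p>0$ on $\Bd$ and $Z(p)\neq\emptyset$. Suppose that $f\in\HL_\alpha$, that $Z(f)=Z(p)$, and that $|f|\ge\exp(-C|p|^{-\beta})$ for some $0<\beta<1$. Then $f$ is cyclic if and only if $Z(p)$ has real dimension at most two.
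\end{example}

Indeed, the criterion above with $v=\re p^{-\beta'}$, $\beta<\beta'<1$, shows that $f$ and $p$ are outer. By Corollary \ref{cor:cyclic}, $f$ is cyclic if and only if $p$ is, and Sampat's theorem \cite{Sampat} applies to $p$.

The next example shows that slices through the origin cannot replace Jensen measures, even for smooth functions. It gives an elementary negative answer to Question 7.3 of \cite{APRSS} in its literal form. Theorem \ref{thm:counter} is needed to see that testing on all analytic discs does not help.

\begin{example}
For $d\ge2$ there is an analytic function $f\in C^\infty(\cB)$ that has outer slices and lies in no class $\HC_n(H^2_d)$.
\end{example}

Take a singular inner function whose measure is nonzero, has no atoms, and is carried by a Carleson set. Multiply it by a smooth outer function that vanishes to infinite order on that set \cite{TW}. The product $F$ is smooth on $\overline\D$, and $(1-|w|)\log|F(w)|\to0$ nontangentially at every point of the circle. Put
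$$b(z)=\frac{\sqrt3\,z_1}{2-z_2},\qquad f=F\circ b.$$
On $\cB$ we have $|b|\le1$, with equality only where $z_2=1/2$ and $|z_1|=\sqrt3/2$. So a slice of $f$ has at most one zero in $\overline\D$, and that zero is on the circle. The growth condition on $F$ excludes an atom there, and hence the slice is outer. On the other hand, $f(\sqrt3\lambda/2,1/2,0,\dots,0)=F(\lambda)$ is not outer. By Lemma \ref{lem:pick}(c) below, $f^n\notin[f^{n+1}]$ for every $n$.

\section{Radially weighted Besov spaces}\label{sec:besov}

In this section we prove that (i) implies (ii) in Theorem \ref{thm:div}. We cut off a power of $g$ near $Z(g)$ and correct the result by H\"ormander's method, as in the study of ideals in \cite{HorGen}. The difficulty is that $L^2$ estimates on the ball give no control of derivatives at the sphere. We overcome it by extending the weight to a convex domain that contains $\cB\setminus Z(f)$.

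Assume (i). After multiplying $f$ and $g$ by small constants, we may suppose that their suprema and Lipschitz constants are at most $1/2$. We extend $|f|$ and $|g|$ to $\C^d$ by giving them at $z$ the values they have at $z/|z|$ when $|z|>1$. This preserves the Lipschitz constants. For $0<\eps'<\eps<1$ put
$$p=\eps|f|+(|g|-\eps')_+ .$$
Then
\begin{equation}\label{eq:p}
0\le p\le1,\qquad |p(z)-p(w)|\le|z-w|^\alpha,\qquad \bigl|p-|g|\bigr|\le\eps .
\end{equation}
Since $Z(f)\subseteq Z(g)$, the function $p$ vanishes exactly where $|f|$ does, and $p\le C|f|$ with a constant depending on $\eps'$.

\subsection{Plurisubharmonic weights}

\begin{lemma}\label{lem:weight}
For each $\eps\in(0,1)$ one can choose $\eps'\in(0,\eps)$ and a plurisubharmonic function $u=u_\eps$ on $\Bd$ such that
$$\max\{\log|fg|,\ \log(p|f|/2)\}\le u\le\log p .$$
They can be chosen so that $u_\eps\to\log|g|$ almost everywhere along some sequence $\eps\to0$.
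\end{lemma}

\begin{proof}
Let $\psi=\log(\eps+(|g|-\eps')_+/|f|)$, with the value $\log\eps$ where $|g|\le\eps'$. This function is continuous on $\cB$. It increases as $\eps'\downarrow0$, and outside $Z(g)$ its limit is at least $\log|g|-\log|f|$. For $\nu\in J_a$ we have $\nu(Z(g))=0$, and (i) gives
$$\int(\log|g|-\log|f|)\,d\nu\ge\log|g(a)|-\log|f(a)|.$$
By Lemma \ref{lem:Edwards} there are $\eps'$ and a plurisubharmonic $w\le\psi$ with $w(a)>\log|g(a)/f(a)|-\eps$. Set
$$u=\max\{w+\log|f|,\ \log|fg|,\ \log(\eps|f|)\}.$$
Since $|fg|\le\eps'|f|+(|g|-\eps')_+\le p$, we have $u\le\log p$. Also $p|f|\le\eps|f|+|fg|\le2e^u$. This proves the inequalities.

We have $u_\eps\le\log(|g|+\eps)$ and $u_\eps(a)\ge\log|g(a)|-\eps$. By the compactness theorem for subharmonic functions \cite[Section 3.2]{HorConv}, some sequence $u_\eps$, $\eps\to0$, converges in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $u_*$. The limit satisfies $u_*\le\log|g|$ and $u_*(a)\ge\limsup u_\eps(a)\geq\log|g(a)|$. On the connected set $\Bd\setminus Z(g)$, the plurisubharmonic function $u_*-\log|g|$ thus attains its maximum value $0$ at $a$. So it vanishes identically.
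\end{proof}

\subsection{Extension of the weight}

\begin{lemma}\label{lem:extend}
There is $c>0$, depending only on $f$, $d$ and $\alpha$, with the following property. Let $p$ and $u$ be as in Lemma \ref{lem:weight}, and let $0<\eta\le1$. Then there are a convex domain $\Omega$ with $\Bd\subseteq\Omega\subseteq(1+\eta)\Bd$ and a plurisubharmonic function $U$ on $\Omega$ such that
\begin{enumerate}
\item[(a)] for $z\in\Bd$ with $p(z)>0$, the ball $Q_z$ with center $z$ and radius $c\eta\,p(z)^{\kappa/\alpha}$ lies in $\Omega$, and $p\le2p(z)$ on $Q_z$;
\item[(b)] $U\le\log p+3$ on $\Omega$, $U\ge u$ on $\Bd$, and $U\ge\log p$ on $\Omega\setminus\Bd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=2^{1/\alpha}$ and $s=c_0p^{1/\alpha}$, where $0<c_0\le1/(4A)$ will be fixed below. The constants $C$ in this proof do not depend on $c_0$, $\eps$ or $\eta$. By \eqref{eq:p},
\begin{equation}\label{eq:slow}
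|z-w|\le4s(z)\ \Longrightarrow\ \frac{p(z)}2\le p(w)\le2p(z),\quad \frac{s(z)}A\le s(w)\le As(z).
\end{equation}
Define
$$\Omega=\{z\in\C^d:\re\la z,\zeta\ra<1+\eta\, s(\zeta)^\kappa\text{ for all }\zeta\in\dB\}.$$
This set is open and convex and contains $\Bd$. Taking $\zeta=z/|z|$ we see that
\begin{equation}\label{eq:outside}
0\le|z|-1<\eta\,s(z)^\kappa,\qquad z\in\Omega\setminus\Bd .
\end{equation}
For $z\in\Bd$ and $\zeta\in\dB$,
$$1+\eta s(\zeta)^\kappa-\re\la z,\zeta\ra\ge\tfrac12|z-\zeta|^2+\eta s(\zeta)^\kappa\ge A^{-\kappa}\eta\,s(z)^\kappa.$$
For the last inequality, use the first term if $|z-\zeta|>s(z)$, and the second term with \eqref{eq:slow} otherwise. This gives (a) with $c=(c_0/A)^\kappa$.

For $\zeta\in\dB$ with $s(\zeta)>0$ consider the affine function
$$b_\zeta(z)=\log p(\zeta)+1+s(\zeta)^{-\kappa}(\re\la z,\zeta\ra-1).$$
Let $X(z)=\{\zeta\in\dB:|z-\zeta|<s(\zeta)\}$, and set
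$$U(z)=\max\Bigl\{u(z),\ \sup_{\zeta\in X(z)}b_\zeta(z)\Bigr\},\qquad z\in\Omega,$$
where $u=-\infty$ outside $\Bd$ and $\sup\emptyset=-\infty$. If $\zeta\in X(z)$, then $b_\zeta(z)\le\log p(\zeta)+2\le\log p(z)+3$. If $z\in\Omega\setminus\Bd$, then $\zeta=z/|z|$ belongs to $X(z)$ by \eqref{eq:outside}, and $b_\zeta(z)\ge\log p(z)$. So (b) holds. To prove that $U$ is plurisubharmonic we need two estimates.

The first is
\begin{equation}\label{eq:lower}
U(z)\ge-Cs(z)^{-6d}\qquad(z\in\Omega,\ s(z)>0).
\end{equation}
Note that $\log p\ge\log s\ge-1/s$. This settles the case $|z|\ge1$. If $1-s(z)^3\le|z|<1$, then $\zeta=z/|z|$ lies in $X(z)$ by \eqref{eq:slow}, and
$$b_\zeta(z)\ge\log p(\zeta)-s(\zeta)^{-\kappa}s(z)^3\ge-Cs(z)^{-6d}.$$
If $|z|<1-s(z)^3$, then the ball with center $z$ and radius $s(z)^3$ lies in $\Bd$, and $f$ has no zeros in it by \eqref{eq:slow}. The mean value property gives
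$$\log|f(z)|\ge-s(z)^{-6d}\int_{\Bd}\bigl|\log|f|\bigr|\,dV,$$
and \eqref{eq:lower} follows from $u\ge\log(p|f|/2)$.

The second estimate is
\begin{equation}\label{eq:edge}
b_\zeta(z)\le U(z)-1\qquad(z\in\Omega,\ 0<s(\zeta)/2\le|z-\zeta|\le2s(\zeta)).
\end{equation}
Indeed, $2(\re\la z,\zeta\ra-1)=|z|^2-1-|z-\zeta|^2$, and $|z|^2-1\le Cs(\zeta)^\kappa$ by \eqref{eq:slow} and \eqref{eq:outside}. Hence $b_\zeta(z)\le C-s(\zeta)^{-6d-1}/8$, while $U(z)\ge-Cs(\zeta)^{-6d}$. Since $s\le c_0$, we can fix $c_0$ so small that \eqref{eq:edge} holds.

Now let $z_0\in\Omega$. If $s(z_0)=0$, then $z_0\in\Bd$ by \eqref{eq:outside}. By \eqref{eq:slow}, the set $X(z)$ is empty for $z$ near $z_0$, so $U=u$ there.

Suppose that $s(z_0)>0$, and let $z\in\Omega$ with $|z-z_0|<s(z_0)/(2A^2)$. Every $\zeta\in X(z)\cup X(z_0)$ satisfies $s(\zeta)\ge s(z_0)/A^2>2|z-z_0|$. So \eqref{eq:edge} applies to each $\zeta$ that lies in only one of the two sets. It follows that near $z_0$
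$$U=\max\{u,b\},\qquad b=\sup_{\zeta\in X(z_0)}b_\zeta .$$
The function $b$ is finite and convex, or identically $-\infty$. Thus $U$ is plurisubharmonic near $z_0$ if $|z_0|\neq1$. If $|z_0|=1$, then $b(z_0)\ge\log p(z_0)+1$. Since $u\le\log p$, we then have $U=b$ near $z_0$.
\end{proof}

\subsection{The proof that (i) implies (ii)}

Fix $k\in\N$, and put $T=k+N+K$ and $n=T+3K=k+L$. Let $0<\delta<1/10$ and $\eta=\delta^{1/\alpha}$. Constants denoted by $C$ do not depend on $\delta$. The function
$$G(z)=g\bigl(z/(1+\eta)\bigr)^n$$
is analytic in $(1+\eta)\Bd$, where it satisfies $|G|\le(|g|+\delta)^n$. As $\delta\to0$ we have $G\to g^n$ in $\HH$. It therefore suffices to find $h\in[f^k]$ with $\|h-G\|_\HH\le C\delta$.

Mollifying the indicator function of $\{|g|\ge3\delta\}$ at scale $\eta$, we obtain a smooth function $0\le\chi\le1$ with $\chi=0$ on $\{|g|\le2\delta\}$, $\chi=1$ on $\{|g|\ge4\delta\}$, and $|\nabla\chi|\le C/\eta$. The form $\bar\partial\chi$ vanishes outside $E=\{2\delta\le|g|\le4\delta\}$.

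The function $|fg|$ is bounded below on $E\cap\cB$. By Lemma \ref{lem:weight} and dominated convergence we can therefore choose $\eps<\delta$ so that
$$\int_{E\cap\Bd}e^{-2Tu}\,dV\le\delta^{-2T}.$$
Let $\Omega$ and $U$ be given by Lemma \ref{lem:extend}. On $E\cap(\Omega\setminus\Bd)$ we have $U\ge\log p\ge\log\delta$. Consequently, with $V$ extended to $\C^d$ as a multiple of Lebesgue measure,
$$\int_\Omega|G\,\bar\partial\chi|^2e^{-2TU}\,dV\le C\delta^{2n-2/\alpha-2T}\le C\delta^{4K}.$$
H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} gives a solution of $\bar\partial v=G\,\bar\partial\chi$ on $\Omega$ with $\int_\Omega|v|^2e^{-2TU}dV\le C\delta^{4K}$. Its constant is uniform because $\Omega\subseteq2\Bd$. By Lemma \ref{lem:extend}(b),
\begin{equation}\label{eq:v}
\int_\Omega|v|^2p^{-2T}\,dV\le C\delta^{4K}.
\end{equation}
The function $h=\chi G-v$ is analytic in $\Omega$.

Let $z\in\Bd$ with $p(z)>0$, and let $\gamma$ be a multi-index with $|\gamma|\le N$. By the Cauchy estimates and \eqref{eq:constants}, every analytic function $F$ on $Q_z$ satisfies
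\begin{equation}\label{eq:Cauchy}
|\partial^\gamma F(z)|\le C\delta^{-K/2}p(z)^{-K}\|F\|_{L^2(Q_z)}.
\end{equation}

If $p(z)>\delta/2$, apply this to $h-G=(\chi-1)G-v$. Since $|(\chi-1)G|\le(5\delta)^n$, we obtain from \eqref{eq:v} that
$$|\partial^\gamma(h-G)(z)|\le C\delta^{-3K/2}(\delta^n+\delta^{2K})\le C\delta .$$

If $p(z)\le\delta/2$, then $|g|\le p+\eps\le2\delta$ on $Q_z$. So $h=-v$ on $Q_z$, and \eqref{eq:v} and \eqref{eq:Cauchy} give
\begin{equation}\label{eq:flat}
|\partial^\gamma h(z)|\le C\delta\,p(z)^{T-K}=C\delta\,p(z)^{k+N}.
\end{equation}
In this case $|G|\le(3\delta)^n$ on the ball with center $z$ and radius $\eta$. Hence $|\partial^\gamma G(z)|\le C\delta^{n-N/\alpha}\le C\delta$.

By continuity the bounds extend to the points where $p(z)=0$. Thus all derivatives of $h-G$ of order at most $N$ are bounded on $\Bd$ by $C\delta$, and $\|h-G\|_\HH\le C\delta$.

It remains to check that $h\in[f^k]$. The derivatives of $h$ of order at most $N$ are bounded on $\Bd$, and $p$ is at most a constant multiple of $|f|$. By \eqref{eq:flat}, the functions $R^jh/f^{k+l}$, $0\le j,l\le N$, are therefore bounded, and so they extend to elements of $H^\infty(\Bd)$. For $\varphi\in\HH$, the function $R^N(\varphi h/f^k)$ is a linear combination of terms
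$$\frac{R^jh}{f^{k+l}}\,(R^{i_1}f)\cdots(R^{i_l}f)\,R^{i_0}\varphi,\qquad l\le N,\quad j+i_0+\dots+i_l=N .$$
These belong to $B^0_\om$ by \eqref{eq:products}. Hence $h/f^k\in\Mult(\HH)$ and $h\in[f^k]$. \qed

\section{Complete Pick spaces}\label{sec:pick}

In this section $\HH=B^N_\om$ is a complete Pick space, with the norm for which \eqref{eq:majorant} holds.

\subsection{Defects and invariant subspaces}

\begin{lemma}\label{lem:pick}
There is a locally bounded function $C(a)$ on $\Bd$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Phi:\D\to\Bd$ is analytic and $h\in\HH$, then $\|h\circ\Phi\|_{H^2(\D)}\le C(\Phi(0))\|h\|$.
\item[(b)] Let $f\in\Mult(\HH)\cap C(\cB)$, $h\in[f]$, $h(a)\ne0$ and $\nu\in J_a$. Then $\Delta_\nu(f)\le\log\bigl(C(a)\|h\|/|h(a)|\bigr)$.
\item[(c)] If in (b) the function $h$ is also continuous on $\cB$, then $\Delta_\nu(f)\le\Delta_\nu(h)$.
\end{enumerate}
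\end{lemma}

\begin{proof}
By \eqref{eq:majorant}, $|h|^2$ has a pluriharmonic majorant whose value at $a$ is at most $C(a)^2\|h\|^2$, where $C(a)=2\|k_a\|$. This gives (a). If $h\in\HH\cap C(\cB)$, we integrate the dilations of the majorant against $\nu$ and pass to the limit. This gives
\begin{equation}\label{eq:L2}
\|h\|_{L^2(\nu)}\le C(a)\|h\| .
\end{equation}
Now let $q_j$ be polynomials with $q_jf\to h$ in $\HH$. For large $j$,
$$\Delta_\nu(f)\le\Delta_\nu(q_jf)=\int\log|q_jf|\,d\nu-\log|q_j(a)f(a)| .$$
Part (b) follows from \eqref{eq:L2} and the concavity of the logarithm. In the situation of (c), $q_jf\to h$ in $L^2(\nu)$ by \eqref{eq:L2}. Hence $\limsup_j\int\log|q_jf|\,d\nu\le\int\log(|h|+\eps)\,d\nu$ for every $\eps>0$, and (c) follows.
\end{proof}

\subsection{The proofs of the positive results}

\begin{proof}[End of the proof of Theorem \ref{thm:div}]
If (ii) holds, then Lemma \ref{lem:pick}(c) gives $k\Delta_\nu(f)\le(k+L)\Delta_\nu(g)$ for all $k$. Divide by $k$ and let $k\to\infty$.
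\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Clearly (b) implies (a). If (a) holds, then $f(0)\ne0$, and Lemma \ref{lem:pick}(c) gives $(n+1)\Delta_\nu(f)\le n\Delta_\nu(f)$ for $\nu\in J_0$. So $f$ is outer.

Suppose that $f$ is outer, and write $I=I_\alpha(Z(f))$. For each $n\in\N$ the function $f^n$ is outer and belongs to $\HL_\alpha$. Let $g\in I$ with $g(0)\ne0$. Theorem \ref{thm:div}, applied to $f^n$ and $g$ with $k=1$, shows that $g^{L+1}\in[f^n]$. The same holds if $g(0)=0$, as we see by replacing $g$ with $g+\lambda f$ and letting $\lambda\to0$. By polarization, $I^{L+1}\subseteq[f^n]$. If $n\ge L+1$, then $I^{L+1}$ contains the polynomial multiples of $f^n$. So $[f^n]$ is the closure of $I^{L+1}$. This proves the last assertion, and (b) follows from it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
Let $I=I_\alpha(Z(f))$. If $f$ is cyclic, then it is outer by Theorem \ref{thm:outer}. Also $I$ is dense, since it contains the polynomial multiples of $f$.

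Conversely, suppose that $f$ is outer and $I$ is dense. If $I^j$ is dense, then the closure of $I^{j+1}$ contains $g\HH$ for each $g\in I$, and so it contains $I$. By induction $I^{L+1}$ is dense. Theorem \ref{thm:outer} now gives $[f]\supseteq[f^{L+1}]=\HH$. For the last statement, note that $I$ contains the polynomial multiples of $g$.
\end{proof}

\section{The Drury-Arveson space}\label{sec:DA}

We now prove Theorem \ref{thm:counter}. Until the last paragraph of the proof, $d=2$ and $\HH=H^2_2$ with its usual norm.

The main factor of $f$ is an analogue $S_\mu$ of a singular inner function. The measure $\mu$ is a limit of finitely supported measures whose atoms lie on analytic curves. At each stage we first replace the curve by a new one whose defining function is close to $S_\mu^\tau$, in the manner of a Frostman shift. Near the atoms the two curves are exponentially close, and this preserves the obstructions to approximation for exponents up to $\tau$. We then spread each atom along the boundary of the new curve, which brings the defining function close to $[S_\mu^T]$ for a large $T$. The idea of spreading a singular measure to make it invisible is familiar from Roberts' work on Bergman spaces \cite{Roberts}.

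\subsection{Singular functions and marked measures}

Let $\theta(w)=\exp(-\frac{1+w}{1-w})$. For a finite positive measure $\mu$ on $\partial\Bb$ and real $t$ put
$$S_\mu^t(z)=\exp\Bigl(-t\int\frac{1+\la z,\zeta\ra}{1-\la z,\zeta\ra}\,d\mu(\zeta)\Bigr),\qquad S_\mu=S_\mu^1.$$
If $F\in H^\infty(\D)$ and $\zeta\in\partial\Bb$, then $F(\la z,\zeta\ra)$ has multiplier norm $\|F\|_\infty$ and $\HH$-norm $\|F\|_{H^2(\D)}$; see \cite[Section 6.3]{APRSS}. For $t\ge0$ the function $S_\mu^t$ is a pointwise limit of finite products of functions $\theta(\la z,\zeta\ra)^m$ with $m\ge0$. So it is a contractive multiplier. Convergence of measures always means weak$^*$ convergence.

\begin{lemma}\label{lem:cont}
If $\mu_j\to\mu$ and $\mu$ is finitely supported, then $S_{\mu_j}^t\to S_\mu^t$ in the norm of $\HH$ for each $t\ge0$.
\end{lemma}

\begin{proof}
If $\mu$ is a point mass, then $S^t_{\mu_j}\to S^t_\mu$ weakly and $\|S^t_{\mu_j}\|\le1=\|S^t_\mu\|$. So the convergence is in norm. The corresponding multiplication operators are contractions that converge on polynomials, so they converge strongly. In general, use a partition of unity to write $\mu_j$ as a sum of measures that converge to the individual atoms of $\mu$, and multiply the operators.
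\end{proof}

Let $c$ be analytic in a neighborhood of $\overline{\Bb}$, and let $\zeta\in\partial\Bb$. Choose unitary coordinates in which $\zeta=(1,0)$. We call $c$ \emph{transversal at $\zeta$} if $c(\zeta)=0$ and $\partial c/\partial z_2(\zeta)\ne0$. Near $\zeta$ the zero set of $c$ is then a graph $z_2=\gamma(z_1)$ with $\gamma(1)=0$. The disc
$$\D_b=\{1-b+b\lambda:\lambda\in\D\},\qquad 0<b<1,$$
consists of the points with $|1-w|^2<\frac b{1-b}(1-|w|^2)$. So if $b$ is small, the part of the graph over $\D_b$ lies in $\Bb$. We say that $h\in\HH$ has \emph{order at least $m$ along $c$ at $\zeta$} if
$$|h(w,\gamma(w))|\le|\theta(w)|^{m-o(1)}$$
as $w\to1$ in each Stolz angle.

\begin{lemma}\label{lem:order}
Let $c$ be transversal at $\zeta$. Let $\Phi:\D\to\Bb$ be analytic with $c\circ\Phi=0$, and suppose that $\Phi$ extends analytically to a neighborhood of $\lambda_0\in\partial\D$ with $\Phi(\lambda_0)=\zeta$. Then $\beta=\lambda_0\la\Phi'(\lambda_0),\zeta\ra$ is positive. A function $h\in\HH$ has order at least $m>0$ along $c$ at $\zeta$ if and only if
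$$h\circ\Phi\in\theta(\overline{\lambda_0}\,\cdot\,)^{m/\beta}H^2(\D).$$
\end{lemma}

\begin{proof}
We may take $\lambda_0=1$. The function $w(\lambda)=\la\Phi(\lambda),\zeta\ra$ maps $\D$ into $\D$ and $w(1)=1$. So $\beta=w'(1)>0$ by Julia's lemma. Nontangential approach is preserved by $w$, and under such approach $\log|\theta(w(\lambda))|\sim\beta^{-1}\log|\theta(\lambda)|$. Also $h\circ\Phi\in H^2(\D)$ by Lemma \ref{lem:pick}(a).

It remains to recall that $F\in H^2(\D)$ is divisible by $\theta^m$ if and only if $|F|\le|\theta|^{m-o(1)}$ nontangentially at $1$. Necessity follows from the growth estimate for $H^2(\D)$. Sufficiency follows from the Phragm\'en-Lindel\"of principle applied to the inner factor of $F$, since the outer factor $O$ satisfies $(1-x)\log|O(x)|\to0$ as $x\uparrow1$.
\end{proof}

A \emph{marked measure} is a pair $(\mu,c)$, where $\mu$ is a finitely supported probability measure on $\partial\Bb$, and $c$ is analytic near $\overline{\Bb}$ and transversal at every atom of $\mu$. For $t>0$, let $\HM_t(\mu,c)$ be the space of those $h\in\HH$ that have order at least $t\mu(\{\zeta\})$ along $c$ at each atom $\zeta$. This space is closed, by Lemma \ref{lem:pick}(a) and Lemma \ref{lem:order} applied to the graphs over $\D_b$. From the formula for $S_\mu$ we see that
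\begin{equation}\label{eq:member}
[S_\mu^t]\subseteq\HM_t(\mu,c),\qquad S_\mu^s\notin\HM_t(\mu,c)\quad\text{for }0\le s<t .
\end{equation}

For closed subspaces $\HM_j$ and $\HM$, write $\limsup\HM_j\subseteq\HM$ if every weak cluster point of a bounded sequence $h_j\in\HM_j$ lies in $\HM$. Taking for $h_j$ the nearest point to $x_j$, we see that in this case
\begin{equation}\label{eq:lsc}
x_j\to x\text{ in }\HH\quad\Longrightarrow\quad\liminf_j\dist(x_j,\HM_j)\ge\dist(x,\HM).
\end{equation}

\subsection{Moving the curve}

\begin{lemma}\label{lem:move}
Let $(\mu,c)$ be a marked measure, and let $s,\eta>0$. There are marked measures $(\mu,c_j)$ with $\|c_j-S_\mu^s\|<\eta$ such that
$$\limsup\HM_t(\mu,c_j)\subseteq\HM_t(\mu,c)\qquad\text{for }0<t\le s.$$
\end{lemma}

\begin{proof}
The contractive multipliers $((1+\la z,\zeta\ra)/2)^M$ tend to $0$ in $\HH$ as $M\to\infty$, and hence they tend to $0$ strongly. So for large $M$ the polynomial
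$$Q(z)=\prod_{\zeta\in\supp\mu}\Bigl(1-\Bigl(\frac{1+\la z,\zeta\ra}2\Bigr)^M\Bigr)^2$$
satisfies $\|QS_\mu^s-S_\mu^s\|<\eta/3$. Fix such an $M$ and an $\eps>0$ with $\eps\|c\|<\eta/3$. Let $r_j\uparrow1$ and
$$c_j(z)=Q(z)S_\mu^s(r_jz)-\eps c(z).$$
After discarding finitely many terms we have $\|c_j-S_\mu^s\|<\eta$. Since $Q$ vanishes to second order at the atoms, $(\mu,c_j)$ is a marked measure.

Fix an atom $\zeta=(1,0)$ of mass $m$, and let $\gamma$ describe the zero set of $c$ near $\zeta$. Consider the points $z=(w,z_2)$ with $w\in\D_b$ and $|z_2-\gamma(w)|\le|1-w|$. If $b$ is small, they satisfy
\begin{equation}\label{eq:tube}
1-|z|^2\ge\tfrac12(1-|w|^2),
\end{equation}
as well as
$$|c(z)|\ge C^{-1}|z_2-\gamma(w)|,\qquad |Q(z)S_\mu^s(r_jz)|\le C|1-w|^2|\theta(r_jw)|^{sm}.$$
Here $C$ is independent of $j$ and $b$. Decrease $b$ so that Rouch\'e's theorem applies on the circles $|z_2-\gamma(w)|=|1-w|$ for all $j$. Then $c_j(w,\cdot)$ has exactly one zero $\gamma_j(w)$ inside this circle. The function $\gamma_j$ is analytic on $\D_b$, and
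\begin{equation}\label{eq:close}
|\gamma_j(w)-\gamma(w)|\le C|\theta(r_jw)|^{sm},
\end{equation}
where $C$ now depends on $\eps$. The zero set of $c_j$ is tangent to that of $c$ at $\zeta$. So for $w$ near $1$, the function $\gamma_j$ agrees with the analytic function that describes the zero set of $c_j$ near $\zeta$.

Let $h$ be the weak limit of a subsequence of a bounded sequence $h_j\in\HM_t(\mu,c_j)$. Write $w=1-b+b\lambda$. By Lemma \ref{lem:order},
$$h_j(w,\gamma_j(w))=\theta(\lambda)^{tm/b}F_j(\lambda),$$
and the $F_j$ are bounded in $H^2(\D)$ by \eqref{eq:tube} and Lemma \ref{lem:pick}(a). Along a further subsequence, $\gamma_j\to\gamma_*$ and $F_j\to F\in H^2(\D)$ locally uniformly. Since $\theta(\lambda)^{1/b}$ is a constant multiple of $\theta(w)$, we obtain
$$|h(w,\gamma_*(w))|\le C|\theta(w)|^{tm}|F(\lambda)| .$$
By \eqref{eq:close}, $|\gamma_*-\gamma|\le C|\theta|^{sm}$. By \eqref{eq:tube}, $|\nabla h|\le C(1-|w|)^{-3/2}$ on the segment from $(w,\gamma_*(w))$ to $(w,\gamma(w))$. Therefore, as $w\to1$ nontangentially,
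$$|h(w,\gamma(w))|\le|\theta(w)|^{tm-o(1)}+|\theta(w)|^{sm-o(1)} .$$
Since $t\le s$, the function $h$ has order at least $tm$ along $c$ at $\zeta$.
\end{proof}

\subsection{Spreading the atoms}

\begin{lemma}\label{lem:spread}
Let $(\mu,c)$ be a marked measure and $T>0$. There are marked measures $(\mu_j,c)$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu_j\to\mu$, and each neighborhood of $\supp\mu$ contains $\supp\mu_j$ for large $j$.
\item[(b)] $\dist(c,[S_{\mu_j}^T])\to0$.
\item[(c)] $\limsup\HM_t(\mu_j,c)\subseteq\HM_t(\mu,c)$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an atom $\zeta=(1,0)$ of mass $m$, and let $\gamma$ be as before. The real analytic function $\rho(w)=|w|^2+|\gamma(w)|^2-1$ vanishes at $1$ and has nonzero gradient there. Its zero set near $1$ is thus an analytic arc. Map $\D$ conformally onto a small Jordan domain in $\{\rho<0\}$ that borders on this arc near $1$, sending $1$ to $1$, and lift the map to the graph of $\gamma$. We obtain $\Phi:\D\to\Bb$ with $c\circ\Phi=0$ and $\Phi(1)=\zeta$. By reflection $\Phi$ is analytic near $1$, and $\zeta(x)=\Phi(e^{ix})\in\partial\Bb$ for small real $x$. For such $x$ the function $c$ is transversal at $\zeta(x)$, and
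$$\la\zeta'(x),\zeta(x)\ra=i\beta(x),$$
where $\beta(x)>0$ is the number in Lemma \ref{lem:order}. It depends continuously on $x$.

For large $j$, replace the atom $m\delta_\zeta$ by the image under $x\mapsto\zeta(x)$ of $\varphi(x)\,dx$, where $\varphi\ge0$ is smooth, has integral $m$, and is supported in $(-1/j,1/j)$. Do this at every atom. Call the resulting measure $\sigma_j$, and let $\Gamma_j$ be the union of the closed arcs $\{\zeta(x):|x|\le1/j\}$.

We claim that $\log S_{\sigma_j}$ and $R\log S_{\sigma_j}$ are bounded on $\Bb$. They are linear combinations of integrals
$$\int\varphi(x)\,y(x)^{-l}\,dx,\qquad y(x)=1-\la z,\zeta(x)\ra,\quad l=0,1,2.$$
If $z$ is outside a small fixed neighborhood of $\zeta$, then $|y|$ is bounded below. If $z$ is in that neighborhood, then $|y'|\ge\beta(0)/2$. Integrating by parts $l+1$ times, we then replace $y^{-l}$ by the bounded function $y\log y-y$, and $\varphi$ by a function that is bounded uniformly in $z$. This proves the claim. Since $\HH=B^1_V$, it follows that $S_{\sigma_j}^{-T}$ is a multiplier.

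Keep $j$ fixed. Choose finitely supported positive measures $\sigma_{j,l}$ on $\Gamma_j$ that give each arc the same mass as $\sigma_j$ and converge to $\sigma_j$ as $l\to\infty$. Let $e_l=S^T_{\sigma_{j,l}}-S^T_{\sigma_j}$. Then $|e_l|\le2$, and $Re_l$ is bounded in $L^2(V)$. Outside any neighborhood of $\Gamma_j$, both $e_l$ and $Re_l$ tend to $0$ uniformly on $\Bb$. Since $c$ vanishes on $\Gamma_j$, it follows that
$$R(ce_l)=e_l\,Rc+c\,Re_l\to0\quad\text{in }L^2(V).$$
Hence $ce_l\to0$ in $\HH$, and so $cS_{\sigma_j}^{-T}S^T_{\sigma_{j,l}}\to c$. Let $\mu_j=\sigma_{j,l}$, with $l$ so large that $\dist(c,[S^T_{\mu_j}])<1/j$. Then (a) and (b) hold.

Finally, let $h$ be a weak cluster point of a bounded sequence $h_j\in\HM_t(\mu_j,c)$. By Lemma \ref{lem:order}, $h_j\circ\Phi$ is divisible by the singular inner function with measure
$$t\sum_{|x|\le1/j}\frac{\mu_j(\{\zeta(x)\})}{\beta(x)}\,\delta_{e^{ix}} .$$
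These measures converge to $tm\,\delta_1/\beta(0)$, and the quotients are bounded in $H^2(\D)$. Therefore $h\circ\Phi\in\theta^{tm/\beta(0)}H^2(\D)$. Another application of Lemma \ref{lem:order} gives (c).
\end{proof}

\subsection{The proof of Theorem \ref{thm:counter}}

Put $\tau_k=\min(k,\tau)$ and $\eta_k=e^{-k^2}$. Choose finite sets $\Pi_1\subseteq\Pi_2\subseteq\cdots$ whose union consists of all rational pairs $(s,t)$ with $0\le s<t\le\tau$, in such a way that $t\le\tau_k$ for $(s,t)\in\Pi_k$. Fix a metric for the weak$^*$ topology on the probability measures on $\partial\Bb$.

We construct marked measures $(\mu_k,c_k)$, polynomials $q_k$, open neighborhoods $W_k$ of $\mu_k$, and numbers $\delta(s,t)>0$. They will satisfy the following conditions.
\begin{enumerate}
\item[(1)] $\dist(S^s_{\mu_k},\HM_t(\mu_k,c_k))>\delta(s,t)$ for $(s,t)\in\Pi_k$.
\item[(2)] $W_k$ has diameter less than $1/k$, and $\overline{W_{k+1}}\subseteq W_k$.
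\item[(3)] If $\mu\in W_k$, then $\|S_\mu^t-S^t_{\mu_k}\|<\eta_k$ for $t=\tau_k$ and for each number $t$ that occurs in a pair in $\Pi_k$.
\item[(4)] $\|c_{k+1}-S_{\mu_k}^{\tau_k}\|<\eta_k$, and $\|q_kS_\mu^{k^2}-c_{k+1}\|<\eta_k$ for $\mu\in W_{k+1}$.
\end{enumerate}
At the same time we construct functions that will make $f$ continuous. Once $\mu_k$ is known, let $n_k$ be the number of its atoms, and put
$$G_k(z)=\frac1{2^kn_k}\sum_{\zeta\in\supp\mu_k}\frac{1+r_k\la z,\zeta\ra}{1-r_k\la z,\zeta\ra},$$
with $r_k\in(0,1)$ so close to $1$ that $\re G_k>k$ on $\supp\mu_k$. Let $O_k\subseteq\C^2$ be the union of the open balls of radius $\rho_k$ about the atoms. We require in addition:
\begin{enumerate}
\item[(5)] $\re G_k>k$ on $O_k\cap\overline{\Bb}$, $\ n_k\rho_k^{1/k}<1/k$, and $\overline{O_{k+1}}\subseteq O_k$.
\end{enumerate}

Start with $\mu_1=\delta_{(1,0)}$ and $c_1=z_2$. When a pair $(s,t)$ first appears in some $\Pi_k$, the distance in (1) is positive by \eqref{eq:member}, and we let $\delta(s,t)$ be half of it. Choose $W_1$ by Lemma \ref{lem:cont}, and take $\rho_1$ small.

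Suppose that stage $k$ is complete. Apply Lemma \ref{lem:move} with $s=\tau_k$. By \eqref{eq:lsc} we obtain $c_{k+1}$ such that the first inequality in (4) holds and the finitely many inequalities (1) remain true for $(\mu_k,c_{k+1})$.

Next apply Lemma \ref{lem:spread} to $(\mu_k,c_{k+1})$ with $T=k^2$. By Lemma \ref{lem:cont} and \eqref{eq:lsc} we obtain $\mu_{k+1}\in W_k$, supported in $O_k$, such that $(\mu_{k+1},c_{k+1})$ satisfies the inequalities (1) for the pairs in $\Pi_k$. We can also arrange that $\|q_kS_{\mu_{k+1}}^{k^2}-c_{k+1}\|<\eta_k$ for some polynomial $q_k$. By Lemma \ref{lem:cont}, a sufficiently small $W_{k+1}$ satisfies (2), (3) and (4). A sufficiently small $\rho_{k+1}$ satisfies (5). This completes the induction.

By (2), the measures $\mu_k$ converge to a measure $\mu$ that lies in every $W_k$. Let $(s,t)\in\bigcup_k\Pi_k$, and let $q$ be a polynomial. By (1) and \eqref{eq:member}, $\|S^s_{\mu_k}-qS^t_{\mu_k}\|>\delta(s,t)$ for large $k$. By (3) we may pass to the limit. Thus
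\begin{equation}\label{eq:strict}
S_\mu^s\notin[S_\mu^t]\qquad\text{for rational }0\le s<t\le\tau .
\end{equation}
On the other hand, (3) and (4) give
\begin{equation}\label{eq:approx}
\|q_kS_\mu^{k^2}-S_\mu^{\tau_k}\|<3\eta_k,\qquad k\in\N .
\end{equation}

Let $E=\bigcap_k\overline{O_k}$. By (5), $E$ is a compact subset of $\partial\Bb$ of Hausdorff dimension zero, and it contains $\supp\mu$. Since the atoms of $\mu_l$ lie in $O_k$ for $l\ge k$, the series $G=\sum_kG_k$ converges uniformly in a neighborhood of each point of $\overline{\Bb}\setminus E$. All its terms have positive real part on $\overline{\Bb}$. So by (5), $\re G(z)\to\infty$ as $z$ approaches $E$ within $\overline{\Bb}\setminus E$. Define
$$f^t=e^{-tG}S_\mu^t,\qquad t\ge0.$$
For $t>0$ this function is continuous on $\overline{\Bb}$, vanishes exactly on $E$, and is analytic across $\partial\Bb\setminus E$. This is (d).

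Each $e^{-tG_k}$ is a product of functions of one linear coordinate that are bounded by $1$. So it is a contractive multiplier, and it is invertible because $G_k$ is analytic near $\overline{\Bb}$. Hence $f^t$ is a contractive multiplier. The contractive multipliers $\exp(-t\sum_{l>k}G_l)$ belong to $[e^{-tG}]$ and converge weakly to $1$ as $k\to\infty$. Thus $e^{-tG}$ is cyclic, and
$$[f^t]=[S_\mu^t],\qquad t\ge0 .$$

These subspaces decrease with $t$, so (a) follows from \eqref{eq:strict}. If $\tau<\infty$, then \eqref{eq:approx} shows that $S_\mu^\tau\in[S_\mu^t]$ for every $t$, which gives (b).

To prove (c), fix $a\in\Bb$ and $\nu\in J_a$. The function $h_k=q_kS_\mu^{k^2}$ belongs to $[f^{k^2}]$. By \eqref{eq:approx}, $\|h_k\|\le4$, and for large $k$
$$|h_k(a)|\ge|S_\mu(a)|^k-3\eta_k\|k_a\|\ge\tfrac12|S_\mu(a)|^k .$$
Lemma \ref{lem:pick}(b) gives $k^2\Delta_\nu(f)=O(k)$. Hence $\Delta_\nu(f)=0$.

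Finally let $d>2$, and regard $f$ as a function of $(z_1,z_2)$ on $\Bd$. The inclusion $H^2_2\subseteq H^2_d$ is isometric and preserves multiplier norms \cite[Section 4]{APRSS}, and restriction to $\Bb\times\{0\}$ is a contraction. So $f^s\in[f^t]$ holds in $H^2_d$ if and only if it holds in $H^2_2$. The projection onto $\C^2$ maps Jensen measures to Jensen measures, and the zero set of $f$ in $\cB$ is $E\times\{0\}$. Thus (a)--(d) remain true. \qed

\section{Further questions}\label{sec:questions}

Corollary \ref{cor:cyclic} reduces cyclicity of Lipschitz multipliers to a property of sets, for which we have no geometric description.

\begin{ques}
For which closed sets $E\subseteq\dB$ is $I_\alpha(E)$ dense in $H^2_d$?
\end{ques}

The exponent $L+1$ in Theorem \ref{thm:outer} grows as $\alpha\to0$, and Theorem \ref{thm:counter} shows that no exponent works for all continuous multipliers. This leaves open where the transition occurs.

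\begin{ques}
Is there an $n$, depending only on $d$, such that $\HC_n(H^2_d)$ contains every outer multiplier that satisfies a Lipschitz condition of some order? For which moduli of continuity do all outer multipliers lie in a single class $\HC_n(H^2_d)$?
\end{ques}

\end{document}
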